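\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\tmix}{T_{\mathrm{mix}}}
\newcommand{\TV}{\mathrm{TV}}
\DeclareMathOperator{\ent}{Ent}
\DeclareMathOperator{\var}{Var}

\begin{document}

\title[Mixing of a directed $(1+d)$-dimensional polymer]
{A short proof of the mixing time estimate for a directed
$(1+d)$-dimensional polymer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the flip dynamics on closed paths of length $L$ in $\bbZ^d$, and
give an elementary proof of the theorem of Caputo and Sohier that its mixing
time has order $L^2\log L$. The upper bound comes with an explicit constant,
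quadratic in $d$. The main point is that a logarithmic Sobolev inequality with
an additive error $O(\log L)$ is enough, and that such an inequality follows
from a single conditioning, with no induction on the dimension and no local
limit theorem.
\end{abstract}

\maketitle

\section{Introduction}

Let $L=2n$ be a positive even integer, and let $\mu$ be the uniform measure on
the set $\Omega_L$ of nearest-neighbor paths $\eta=(\eta_0,\dots,\eta_L)$ in
$\bbZ^d$ with $\eta_0=\eta_L=0$. The graph of such a path is a directed polymer
in dimension $1+d$. In the flip dynamics each $\eta_x$ is resampled at rate one
from its conditional law, so that the generator is
\[
\cL f=\sum_{x=1}^{L-1}(Q_xf-f),\qquad Q_xf=\mu(f\mid \eta_y,\ y\neq x).
\]
This chain is irreducible and reversible with respect to $\mu$. We write
$p_t=e^{t\cL}$ and
\[
\tmix=\inf\Big\{t>0:\ \max_{\xi\in\Omega_L}
\|p_t(\xi,\cdot)-\mu\|_{\TV}\le \tfrac14\Big\}.
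\]

For $d=1$ the increments form a simple exclusion process. There the order
$L^2\log L$ was found by Wilson \cite{Wil}, and cutoff was proved by Lacoin
\cite{Lac}. Both works use monotonicity. Higher dimensions were treated by
Caputo and Sohier \cite[Theorem 1.1]{CS}, whose result we reprove.

\begin{theorem}\label{main}
For every $d\ge2$ there are $c,C>0$ such that, for all even $L\ge2$,
\[
c\,L^2\log L\le\tmix\le C\,L^2\log L.
\]
One can take $C=2000\,d^2$, and $c$ independent of $d$.
\end{theorem}

The lower bound is Wilson's eigenfunction argument, as in \cite{CS}; we include
it in Section \ref{lower}. The difficulty lies in the upper bound. In \cite{CS}
it is deduced from a logarithmic Sobolev inequality, proved by fixing the
numbers $N_1,\dots,N_d$ of steps in each direction one after another. Each stage
uses a criterion for birth and death chains, verified through a local central
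limit theorem. It also leaves a covariance term, controlled by a Laplace
transform estimate in several regimes. The last stage is a recursion for
adjacent transpositions, based on the theorem of Lee and Yau \cite{LY}.

Three observations remove these ingredients. First, if the whole vector
$N=(N_1,\dots,N_d)$ is fixed at once, there is no covariance term. Second, the
inequality may be allowed an additive error $O(\log L)$, because that much
entropy is dissipated in a further time $O(L^2\log L)$ unless the chain has
already mixed. With this allowance, the entropy of $N$ is bounded by completing
a square. Third, given $N$, the polymer is obtained by sorting independent
variables, so that the conditional entropy tensorizes. The only facts about
entropy that we quote for Theorem \ref{main} are the chain rule, tensorization
and Pinsker's inequality.

Most of the individual devices have precedents. The particle picture, the use of
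$N$, and the idea of carrying a particle to an antiparticle before changing
their type come from \cite{CS}. For decompositions based on coupling conditional
measures, see also \cite{HS}. Sorting independent variables to factorize entropy
is the elementary case of an argument of Wang \cite{Wan} for linear extensions.
Estimate \eqref{moment} is a discrete form of the Lyapunov bounds in \cite{CGW},
and \eqref{tv} is an inequality of the type studied in \cite{GLWY}. Salez
\cite{Sal} bounds mixing times by first reducing the entropy and then using a
spectral gap, and an entropy inequality with an additive error is used for Dyck
paths in \cite{Dyck}. Section \ref{poin} applies path coupling \cite{BD} and
M.-F.~Chen's eigenvalue bound \cite[Theorem 13.1]{LP} to a down-up walk
\cite{ALOV}; a related coupling of count vectors appears in \cite{FQW}.

For completeness, Appendix \ref{app} removes the additive error and so recovers
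the logarithmic Sobolev inequality of \cite{CS} as well. It is not used in the
proof of Theorem \ref{main}. We do not know whether $C$ can be chosen
independently of $d$.

\section{Proof of the upper bound}

\subsection{Representation by words}
Identify $\eta$ with its increments $\zeta_x=\eta_x-\eta_{x-1}$. Then $\Omega_L$
is the set of words of length $L$ in the letters $\pm e_1,\dots,\pm e_d$ with
sum zero. We put $Z=|\Omega_L|$. If $\zeta_x+\zeta_{x+1}\ne0$, an update at $x$
swaps these two letters with probability $1/2$. Otherwise it replaces them by
$(e,-e)$, with $e$ uniform among the $2d$ letters. The Dirichlet form is
\[
\cE(h)=-\mu[h\,\cL h]=\sum_{x=1}^{L-1}\mu\big[(h-Q_xh)^2\big].
\]

Let $N_j$ count the letters $e_j$, or equivalently the letters $-e_j$. Let
$\Lambda_r$ be the set of vectors of $d$ nonnegative integers with sum $r$. For
$k\in\Lambda_n$ and $m\in\Lambda_{n-1}$ set
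\[
\gamma(k)=\mu(N=k)=\frac{L!}{Z\prod_j(k_j!)^2},\qquad
w(m)=\frac{L!}{Z\prod_j(m_j!)^2},
\]
so that, for every $j$,
\begin{equation}\label{w}
w(m)=(m_j+1)^2\,\gamma(m+e_j).
\end{equation}
For $g:\Lambda_n\to\bbR$ we define
\[
\cD(g)=\sum_{m\in\Lambda_{n-1}}\ \sum_{i<j}\frac{w(m)}{m_i+m_j+2}
\big(g(m+e_i)-g(m+e_j)\big)^2 .
\]
As usual $\ent_\nu(f)=\nu[f\log f]-\nu[f]\log\nu[f]$, and we drop the subscript
when the measure is clear.

\subsection{Overview of the proof}
Let $f$ be a probability density with respect to $\mu$, and put
\[
h=\sqrt f,\qquad g(k)=\sqrt{\mu(f\mid N=k)}.
\]
The chain rule for entropy reads
\begin{equation}\label{chain}
\ent(f)=\mu[\ent(f\mid N)]+\ent_\gamma(g^2).
\end{equation}
We need two estimates on words and two on the measure $\gamma$.

\begin{prop}\label{words}
With $f,g,h$ as above,
\begin{align}
\mu[\ent(f\mid N)]&\le 8L^2\,\cE(h),\label{fiber}\\
\cD(g)&\le 13\,dL^2\,\cE(h).\label{compare}
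\end{align}
\end{prop}

\begin{prop}\label{counts}
Every $g:\Lambda_n\to\bbR$ satisfies
\begin{equation}\label{gap}
\var_\gamma(g)\le\cD(g).
\end{equation}
If moreover $g\ge0$ and $\gamma[g^2]=1$, then
\begin{equation}\label{defect}
\ent_\gamma(g^2)\le4\,\cD(g)+6d\log L.
\end{equation}
\end{prop}

Let us first deduce the upper bound. Set $A=14\,dL^2$. Since $d\ge2$, combining
\eqref{chain}, \eqref{fiber}, \eqref{compare} and \eqref{defect} gives
\begin{equation}\label{dlsi}
\ent(f)\le4A\,\cE(\sqrt f)+6d\log L.
\end{equation}
The relative entropy of $f\mu$ with respect to $g(N)^2\mu$ is
$\mu[\ent(f\mid N)]$. Pinsker's inequality and the Cauchy--Schwarz inequality
give, respectively,
\begin{gather*}
\|f\mu-g(N)^2\mu\|_{\TV}^2\le\tfrac12\,\mu[\ent(f\mid N)],\\
\|g(N)^2\mu-\mu\|_{\TV}^2\le\tfrac14\,\gamma[(g-1)^2]\,\gamma[(g+1)^2]
=\var_\gamma(g).
\end{gather*}
Hence, by \eqref{fiber}, \eqref{compare} and \eqref{gap},
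\begin{equation}\label{tv}
\|f\mu-\mu\|_{\TV}^2\le\mu[\ent(f\mid N)]+2\var_\gamma(g)\le4A\,\cE(\sqrt f).
\end{equation}

Now let $f_t$ be the density of $p_t(\xi,\cdot)$ and let $H(t)=\ent(f_t)$. Then
$H(0)=\log Z\le L\log(2d)\le dL$. By reversibility and the inequality
$(a-b)\log(a/b)\ge4(\sqrt a-\sqrt b)^2$,
\[
H'(t)=\mu[(\cL f_t)\log f_t]\le-4\,\cE(\sqrt{f_t}),\qquad t>0.
\]
Thus \eqref{dlsi} gives $AH'\le-(H-6d\log L)$, and at time $t_0=A\log L$,
\[
H(t_0)\le6d\log L+H(0)/L\le8d\log L.
\]
Also, \eqref{tv} gives $\|f_t\mu-\mu\|^2_{\TV}\le-AH'(t)$. The left side is
nonincreasing in $t$, so integration from $t_0$ to $t$ yields
\[
(t-t_0)\,\|f_t\mu-\mu\|_{\TV}^2\le AH(t_0)\le8dA\log L.
\]
Choosing $t-t_0=128\,dA\log L$ we conclude that
\[
\tmix\le(128\,d+1)A\log L\le2000\,d^2L^2\log L.
\]
The next four subsections prove \eqref{fiber}--\eqref{defect} in turn.

\subsection{Moving one letter}
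Let $\Sigma$ be the set of words of length $L-1$ whose sum is a unit vector.
Such a word $\sigma$ lacks one specific letter to have sum zero. Write
$\sigma^x\in\Omega_L$ for the result of inserting this letter so that it
occupies position $x\in\{1,\dots,L\}$, and set
\[
\delta(\sigma)=\max_{x,y}|h(\sigma^x)-h(\sigma^y)|.
\]
For each $x$ the map $\sigma\mapsto\sigma^x$ is a bijection from $\Sigma$ to
$\Omega_L$. The words $\sigma^x$ and $\sigma^{x+1}$ differ by the swap at
$x,x+1$, so $Q_xh$ takes the same value on both. Therefore
\begin{equation}\label{osc}
\frac1Z\sum_{\sigma\in\Sigma}\delta(\sigma)^2
\le\frac LZ\sum_{x=1}^{L-1}\sum_{\sigma\in\Sigma}
\big(h(\sigma^{x+1})-h(\sigma^x)\big)^2\le4L\,\cE(h).
\end{equation}

\begin{proof}[Proof of \eqref{fiber}]
Let $X$ take values in an interval of length $\delta$, with $\bbE X^2>0$, and
let $X'$ be an independent copy. Since $\log z\le z-1$,
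\begin{equation}\label{one}
\ent(X^2)\le\frac{\var(X^2)}{\bbE X^2}
=\frac{\bbE[(X-X')^2(X+X')^2]}{2\,\bbE X^2}\le2\delta^2 .
\end{equation}
The final bound also holds if $X=0$. Recall the tensorization of entropy
\cite[Chapter 4]{BLM}: a bounded function $F\ge0$ of independent variables
$U_1,\dots,U_L$ satisfies $\ent(F)\le\sum_a\bbE[\ent_a(F)]$, where $\ent_a$ is
the entropy in $U_a$ with the other variables frozen.

Fix $k\in\Lambda_n$ and take $L$ cards, of which $k_j$ bear the letter $e_j$ and
$k_j$ the letter $-e_j$, for each $j$. Give the cards independent marks $U_a$,
uniform in $[0,1]$. Sorting by marks produces a word $\zeta$ with law
$\mu(\cdot\mid N=k)$. Varying one mark removes one card and reinserts it, while
the others keep their order. Let $\zeta^{-x}\in\Sigma$ be $\zeta$ with its
$x$-th letter deleted. Tensorization and \eqref{one} give, after indexing the
cards by their positions,
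\[
\ent(f\mid N=k)\le2\sum_{x=1}^L\mu\big[\delta(\zeta^{-x})^2\mid N=k\big].
\]
Average over $k$. Under $\mu$ each $\zeta^{-x}$ is uniform on $\Sigma$, so
\eqref{fiber} follows from \eqref{osc}.
\end{proof}

\subsection{Changing the type of a pair}
For $\omega\in\Omega_{L-2}$ and $1\le y\le L-1$, let
$\sigma_j=\sigma_j(\omega,y)\in\Sigma$ be obtained by inserting $-e_j$ in
$\omega$ at position $y$. (The set $\Omega_0$ consists of the empty word.) Then
$\sigma_j^y$ is $\omega$ with the block $(e_j,-e_j)$ inserted at $y,y+1$, so
$Q_yh(\sigma_j^y)$ does not depend on $j$. For fixed $y$, distinct pairs
$(\omega,j)$ give distinct words $\sigma_j^y$. Since
$\sum_{i<j}(b_i-b_j)^2\le d\sum_j(b_j-b)^2$ for all real $b,b_1,\dots,b_d$, we
get
\begin{equation}\label{react}
\frac1Z\sum_{\omega,y}\sum_{i<j}\big(h(\sigma_i^y)-h(\sigma_j^y)\big)^2
\le d\,\cE(h).
\end{equation}

\begin{proof}[Proof of \eqref{compare}]
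Fix $m\in\Lambda_{n-1}$. In the next two displays $\omega$ is restricted by
$N(\omega)=m$, and $1\le x\le L$. A word with $N=m+e_j$ equals $\sigma_j^x$ for
exactly $(m_j+1)^2$ triples $(\omega,y,x)$, one for each choice of a letter
$e_j$ and a letter $-e_j$ to delete. By \eqref{w},
\[
w(m)\,g(m+e_j)^2=\frac1Z\sum_{\omega,y,x}h(\sigma_j^x)^2 .
\]
The range of summation is the same for all $j$. The triangle inequality in
$\ell^2$ therefore gives
\begin{align*}
w(m)\big(g(m+e_i)&-g(m+e_j)\big)^2
\le\frac1Z\sum_{\omega,y,x}\big(h(\sigma_i^x)-h(\sigma_j^x)\big)^2\\
&\le\frac{3L}Z\sum_{\omega,y}\Big[\delta(\sigma_i)^2+\delta(\sigma_j)^2
+\big(h(\sigma_i^y)-h(\sigma_j^y)\big)^2\Big].
\end{align*}
Divide by $m_i+m_j+2$ and sum over $m$ and $i<j$. With $\omega$ now
unrestricted, \eqref{react} yields
\[
\cD(g)\le\frac{3dL}{Z}\sum_{j,\omega,y}
\frac{\delta(\sigma_j(\omega,y))^2}{N_j(\omega)+1}+\frac{3dL}2\,\cE(h).
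\]
The word $\sigma_j(\omega,y)$ determines $j$, because its sum is $-e_j$. It
arises from exactly $N_j(\omega)+1$ pairs $(\omega,y)$, one for each of its
letters $-e_j$. So the last sum is at most
$\sum_{\sigma\in\Sigma}\delta(\sigma)^2$, and by \eqref{osc},
\[
\cD(g)\le\big(12\,dL^2+\tfrac32\,dL\big)\cE(h)\le13\,dL^2\,\cE(h).\qedhere
\]
\end{proof}

\subsection{Poincar\'e inequality for the particle numbers}\label{poin}

\begin{proof}[Proof of \eqref{gap}]
View $k\in\Lambda_n$ as an urn with $k_j$ balls of color $j$. Let $K$ be the
Markov kernel that removes a uniformly chosen ball, leaving some
$m\in\Lambda_{n-1}$, and then adds a ball of color $j$ with probability
\[
q_m(j)=\frac1{(m_j+1)\,s(m)},\qquad s(m)=\sum_{i=1}^d\frac1{m_i+1}.
\]
Call $m+e_i$ and $m+e_j$ adjacent when $i\ne j$. By \eqref{w},
\[
\gamma(m+e_i)K(m+e_i,m+e_j)=\frac{w(m)}{n(m_i+1)(m_j+1)s(m)}
\le\frac{w(m)}{n(m_i+m_j+2)}.
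\]
The middle term is symmetric in $i,j$. Thus $K$ is reversible for $\gamma$, and
its Dirichlet form is at most $\cD/n$. It suffices to show that its spectral gap
is at least $1/n$.

Two adjacent urns have $n-1$ balls in common and one extra ball each, of colors
$a\ne b$. We couple one step from each. With probability $1/n$ remove both extra
balls and add the same color, so that the urns agree. Otherwise remove the same
common ball, leaving $r+e_a$ and $r+e_b$. By symmetry assume
$s(r+e_a)\ge s(r+e_b)$. Then $q_{r+e_a}(j)\le q_{r+e_b}(j)$ for all $j\ne b$, so
the added colors $J,J'$ can be coupled with $J'=J$ whenever $J\ne b$. The
resulting urns differ by $e_a-e_b$ if $J=J'$, and by $e_a-e_{J'}$ if $J=b$. In
both cases they are adjacent or equal.

Hence applying $K$ multiplies the maximum of $|\varphi(k)-\varphi(k')|$ over
adjacent $k,k'$ by at most $1-1/n$. The adjacency graph is connected, so this
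maximum is positive for nonconstant $\varphi$. Every nonconstant eigenfunction
therefore has eigenvalue at most $1-1/n$.
\end{proof}

\subsection{Entropy estimate for the particle numbers}\label{entsec}

\begin{proof}[Proof of \eqref{defect}]
Let $u=g^2\gamma$, a probability on $\Lambda_n$, and let $v=\sqrt u$. Put
\[
V(k)=\sum_{i<j}(k_i-k_j)^2=d\sum_jk_j^2-n^2.
\]
We bound $u[V]$ in terms of $\cD(g)$, and then the entropy in terms of $u[V]$.
By \eqref{w} and $m_i+m_j+2\le2n$,
\begin{equation}\label{flat}
2n\,\cD(g)\ge\sum_{i<j}\ \sum_{m\in\Lambda_{n-1}}
\big((m_i+1)v(m+e_i)-(m_j+1)v(m+e_j)\big)^2 .
\end{equation}
The identity $(as-bt)^2=(a-b)(as^2-bt^2)+ab(s-t)^2$ shows that each summand is
at least
\[
(m_i-m_j)\big[(m_i+1)u(m+e_i)-(m_j+1)u(m+e_j)\big].
\]
In the sum of these expressions over $m$, the coefficient of $u(k)$ is
\[
k_i(k_i-1-k_j)+k_j(k_j-1-k_i)=(k_i-k_j)^2-k_i-k_j .
\]
Summing over $i<j$ we obtain
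\begin{equation}\label{moment}
u[V]\le2n\,\cD(g)+dn .
\end{equation}

Next, let $M(k)=d^{-n}n!/\prod_jk_j!$ be the multinomial law on $\Lambda_n$.
Then $\gamma=M^2/\sum_kM(k)^2\ge M^2$. The crude bounds $n!\ge(n/e)^n$ and
$k_j!\le en\,(k_j/e)^{k_j}$, followed by $\log z\le z-1$, give
\[
\log\frac1{M(k)}\le d\log(en)+\sum_jk_j\log\frac{dk_j}n
\le d\log(en)+\frac{V(k)}n .
\]
Since $u\le1$, we conclude from \eqref{moment} that
\[
\ent_\gamma(g^2)=u\Big[\log\frac u\gamma\Big]
\le2d\log(en)+\frac2n\,u[V]\le4\,\cD(g)+2d(2+\log n).
\]
Finally, $2+\log n\le3\log L$.
\end{proof}

This completes the proof of the upper bound.

\section{Proof of the lower bound}\label{lower}

Following \cite{Wil} and \cite[Section 3]{CS}, define
\[
\Phi(\eta)=\sum_{x=1}^{L-1}\sin\Big(\frac{\pi x}L\Big)\,\eta_x\cdot e_1,
\qquad
\kappa=1-\cos\frac\pi L\in\Big[\frac2{L^2},\frac{\pi^2}{2L^2}\Big].
\]
The conditional law of $\eta_x$ is invariant under
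$\eta_x\mapsto\eta_{x-1}+\eta_{x+1}-\eta_x$, so that
$Q_x\eta_x=\frac12(\eta_{x-1}+\eta_{x+1})$. Summation by parts gives
$\cL\Phi=-\kappa\Phi$, and in particular $\mu[\Phi]=0$. Updates occur at total
rate less than $L$ and change $\Phi$ by at most $2$. Hence
\[
\cL\Phi^2\le2\Phi\,\cL\Phi+4L=-2\kappa\Phi^2+4L .
\]

Start from the path $\xi_x=\ell_xe_1$, where $\ell_x=\min(x,L-x)$. Let $a(t)$
and $b(t)$ be the mean and the variance of $\Phi$ at time $t$. Since
$\sin(\pi x/L)\ge2\ell_x/L$ and $\sum_x\ell_x=L^2/4$, the Cauchy--Schwarz
inequality gives $\Phi(\xi)\ge L^2/8$. Thus $a(t)\ge e^{-\kappa t}L^2/8$.
Moreover $b(0)=0$ and $b'\le-2\kappa b+4L$, so $b(t)\le2L/\kappa\le L^3$.
Letting $t\to\infty$ shows that $\var_\mu(\Phi)\le L^3$ too. Chebyshev's
inequality for the event $\{\Phi\ge a(t)/2\}$, under both measures, yields
\[
\|p_t(\xi,\cdot)-\mu\|_{\TV}\ge1-\frac{8L^3}{a(t)^2}
\ge1-\frac{512\,e^{2\kappa t}}L .
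\]
At $t=L^2\log L/(2\pi^2)$ this is at least $1-512/\sqrt L$, which exceeds $1/4$
for $L\ge10^6$. For smaller $L$, the bounds $p_t(\xi,\xi)\ge e^{-Lt}$ and
$\mu(\xi)\le1/4$ give $\tmix\ge(\log2)/L$. The lower bound therefore holds for
all $L$ with an absolute constant, and Theorem \ref{main} is proved. \qed

\appendix
\section{On the logarithmic Sobolev inequality}\label{app}

The additive term in \eqref{dlsi} comes from the bounds $u\le1$ and
$\gamma\ge M^2$ and from the rough treatment of factorials. Refining these gives
the inequality of \cite{CS}. Constants in this appendix depend on $d$ only.

\begin{prop}
For every $f:\Omega_L\to\bbR_+$ one has $\ent(f)\le CL^2\cE(\sqrt f)$.
\end{prop}

\begin{proof}
By \eqref{chain} and Proposition \ref{words} it suffices to prove
$\ent_\gamma(g^2)\le C\,\cD(g)$. Keep the notation of Section \ref{entsec} and
put $R=1+\cD(g)$, so that $u[V]\le dnR$ by \eqref{moment}.

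Stirling's estimate $r!\asymp\sqrt{r+1}\,(r/e)^r$ gives
$M\ge c\,n^{-(d-1)/2}e^{-V/n}$. It also gives $\max M\le Cn^{-(d-1)/2}$, since
$M$ is largest when the $k_j$ differ by at most one. As $\gamma\ge M^2/\max M$,
\begin{equation}\label{a1}
u[\log(1/\gamma)]\le\tfrac{d-1}2\log n+CR .
\end{equation}

Extend $u,v$ by zero to $\bbZ^d$, and for $i<d$ let
$G_i=\sum_{m\in\bbZ^d}(v(m+e_i)-v(m+e_d))^2$. Note that $(m_j+1)v(m+e_j)=0$ for
$m\notin\Lambda_{n-1}$, and that $(k_j-n/d)^2\le V(k)$. Replacing the
coefficients in \eqref{flat} by $n/d$ and using the triangle inequality, we get
\[
\tfrac nd\sqrt{G_i}\le\sqrt{2n\,\cD(g)}+2\sqrt{u[V]},
\qquad\text{so that}\quad G_i\le CR/n .
\]
Summing over the lattice lines $\ell$ parallel to $e_i-e_d$,
\[
\sum_\ell\max_\ell u\le\tfrac12\sum_{m\in\bbZ^d}|u(m+e_i)-u(m+e_d)|
\le\sqrt{G_i}.
\]
Under $u$, the Shannon entropy of $k_i$ given $(k_j)_{j\ne i,d}$ is at least
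$\sum_\ell u(\ell)\log(u(\ell)/\max_\ell u)$, hence at least
$-\frac12\log G_i$ by Jensen's inequality. The entropy of $(k_1,\dots,k_{d-1})$
is at least the sum of these conditional entropies, so
\begin{equation}\label{a2}
u[\log u]\le-\tfrac{d-1}2\log n+CR .
\end{equation}

Add \eqref{a1} and \eqref{a2}. By homogeneity and $\cD(|g|)\le\cD(g)$, every
real $g$ satisfies $\ent_\gamma(g^2)\le C(\cD(g)+\gamma[g^2])$. Apply this to
$\bar g=g-\gamma[g]$. The claim follows from \eqref{gap} and Rothaus' lemma
$\ent_\gamma(g^2)\le\ent_\gamma(\bar g^2)+2\var_\gamma(g)$
\cite[Lemma 5.1.4]{BGL}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALOV} N. Anari, K. Liu, S. Oveis Gharan and C. Vinzant.
Log-concave polynomials II: high-dimensional walks and an FPRAS for counting
bases of a matroid. \emph{Ann. of Math.} 199 (2024), 259--299.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux.
\emph{Analysis and Geometry of Markov Diffusion Operators}. Springer, 2014.

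\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart.
\emph{Concentration Inequalities}. Oxford University Press, 2013.

\bibitem{BD} R. Bubley and M. Dyer. Path coupling: a technique for proving rapid
mixing in Markov chains. \emph{Proc. 38th FOCS} (1997), 223--231.

\bibitem{CS} P. Caputo and J. Sohier. Convergence to equilibrium for a directed
$(1+d)$-dimensional polymer. \emph{Ann. Fac. Sci. Toulouse Math.} (6) 26 (2017),
289--318. arXiv:1504.02354.

\bibitem{CGW} P. Cattiaux, A. Guillin and L. Wu. A note on Talagrand's
transportation inequality and logarithmic Sobolev inequality.
\emph{Probab. Theory Related Fields} 148 (2010), 285--304.

\bibitem{FQW} W. Fu, Q. Qin and G. Wang. Spectral gap for the binary
fixed-margin swap chain. arXiv:2606.22636 (2026).

\bibitem{GLWY} A. Guillin, C. L\'eonard, L. Wu and N. Yao.
Transportation-information inequalities for Markov processes.
\emph{Probab. Theory Related Fields} 144 (2009), 669--695.

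\bibitem{HS} J. Hermon and J. Salez. Modified log-Sobolev inequalities for
strong-Rayleigh measures. \emph{Ann. Appl. Probab.} 33 (2023), 1501--1514.

\bibitem{Lac} H. Lacoin. Mixing time and cutoff for the adjacent transposition
shuffle and the simple exclusion. \emph{Ann. Probab.} 44 (2016), 1426--1487.

\bibitem{LY} T.-Y. Lee and H.-T. Yau. Logarithmic Sobolev inequality for some
models of random walks. \emph{Ann. Probab.} 26 (1998), 1855--1873.

\bibitem{LP} D. A. Levin and Y. Peres. \emph{Markov Chains and Mixing Times},
second edition. American Mathematical Society, 2017.

\bibitem{Sal} J. Salez. Cutoff for non-negatively curved Markov chains.
\emph{J. Eur. Math. Soc.} 26 (2024), 4375--4392.

\bibitem{Wan} H. Wang. Optimal mixing of random-to-random shuffling on linear
extensions. arXiv:2611.19829 (2026).

\bibitem{Wil} D. B. Wilson. Mixing times of lozenge tiling and card shuffling
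Markov chains. \emph{Ann. Appl. Probab.} 14 (2004), 274--325.

\bibitem{Dyck} \emph{Mixing time of a random transpositions chain on Dyck
paths}. Preprint, arXiv:2612.13484 (2026).

\end{thebibliography}

\end{document}
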